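\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{nikulin}{Nikulin's splitting theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gsm}{g_{4}}
\newcommand{\gtop}{g_{4}^{\rm top}}
\newcommand{\Kmn}{\mathcal{K}_{m,n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title{A short proof that the Feller--McCoy knots have differing slice genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{2-bridge knots, smooth slice genus, topological slice genus}
\subjclass[2020]{57K10}

\begin{document}

\begin{abstract}
Feller and McCoy found a two-parameter family of 2-bridge knots of smooth slice
genus two, infinitely many of which have topological slice genus one. We give a
short proof of their theorem that treats all parameters at once. It shows that
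every knot in the family has topological slice genus one.
\end{abstract}
\maketitle

\section{Introduction}
A knot $K\subset S^3$ has a smooth slice genus $\gsm(K)$ and a topological slice
genus $\gtop(K)$. These are the least genera of compact oriented surfaces in
$B^4$ bounded by $K$ that are smoothly embedded and locally flatly embedded,
respectively. They are related to the signature and the Seifert genus by
\[
|\sigma(K)|/2\leq\gtop(K)\leq\gsm(K)\leq g(K);
\]
see \cite{KT76,Pow17} for the first inequality. The middle inequality is strict
for many torus knots, by work of Rudolph~\cite{Rud84} and of Kronheimer and
Mrowka~\cite{KM93}.

The first alternating examples are due to Feller and McCoy~\cite{FM16}. For
$m,n\geq0$, let $\Kmn$ be the 2-bridge knot with fraction
\[
\frac pq=\frac{20mn+56m+40n+107}{10n+28}.
\]
Their main result \cite[Theorem~2]{FM16} states that $\gsm(\Kmn)=2$ for all $m$
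and $n$, and that $\gtop(\Kmn)=1$ if $m=n=0$ or if $m+3$ or $n+2$ is a perfect
square. We prove this with no condition on the parameters.

\begin{thm}\label{thm:main}
Every knot $\Kmn$ with $m,n\geq0$ has $\gtop(\Kmn)=1$ and $\gsm(\Kmn)=2$.
\end{thm}

As in \cite{FM16}, the four-dimensional inputs are the theorems of Freedman and
Donaldson. What changes is the algebra. On the smooth side, Feller and McCoy work
out how a Goeritz lattice can embed in $\Z^N$, one vector at a time, and dispose
of several exceptional configurations along the way. We replace this by a parity
count, which never looks at the signs of the coordinates. On the topological
side, they choose homology classes separately in three cases. We replace these
choices by one application of the Chinese remainder theorem, at the price of
quoting a standard fact about indefinite lattices. Both halves start from
continued fractions, so no knot diagram or shading convention is needed.

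\begin{rem}\label{rem:printed}
In the arXiv version of \cite{FM16}, the theorem asks for $m+3$ or $n+2$ to be a
square, whereas the classes in its proof require $m+2$ or $n+3$ to be a square.
This appears to be a misprint, and Theorem~\ref{thm:main} covers both readings.
Where those explicit classes exist, checking them is quicker than our general
topological argument. However, the statement as printed includes all the knots
$\mathcal K_{1,n}$, and for these no polynomial formula for such classes exists;
see Remark~\ref{rem:noformula}.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}
Write $[c_1,\dots,c_j]^-=c_1-1/[c_2,\dots,c_j]^-$, and let $P(c_1,\dots,c_j)$ be
the linear plumbing of disc bundles over spheres with Euler numbers
$c_1,\dots,c_j$. Its oriented boundary is surgery on the unknot with coefficient
$[c_1,\dots,c_j]^-$. We use the two expansions
\begin{align}
\frac pq&=[2m+4,\,2n+6,\,2,\,-2]^-,\label{eq:even}\\
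\frac p{p-q}&=[\underbrace{2,\dots,2}_{2m+2},3,
\underbrace{2,\dots,2}_{2n+3},3,3]^-.\label{eq:dual}
\end{align}
The first is a direct calculation. The second is Riemenschneider's point
rule~\cite{Rie74} applied to $p/q=[2m+4,2n+6,3,2]^-$.

An expansion with even coefficients presents a 2-bridge knot as the boundary of a
linear plumbing of twisted annuli, and each annulus may be plumbed on either side
of the previous one; see \cite{HT85} and \cite[Section~4]{HM13}. Always choosing
the same side, we obtain from \eqref{eq:even} a genus two Seifert surface $F$ for
$\Kmn$ with Seifert matrix
\[
V=\begin{bmatrix}m+2&1&0&0\\0&n+3&1&0\\0&0&1&1\\0&0&0&-1\end{bmatrix}.
\]
Here we replace $\Kmn$ by its mirror image if necessary, which affects neither
genus. (As a check, the Seifert matrix of \cite{FM16} becomes $-V$ in the basis
$\delta_1,-\delta_2,\delta_3+\delta_4,-\delta_4$ of that paper.) The double cover
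of $B^4$ branched along a pushed-in copy of $F$ is $P(2m+4,2n+6,2,-2)$, with
intersection form $S=V+V^T$.

The upper left $3\times3$ block of $S$ is positive definite and $\det S=-p$. So
$S$ is indefinite of signature $2$, and
\[
1\leq\gtop(\Kmn)\leq\gsm(\Kmn)\leq2.
\]
It remains to construct a locally flat surface of genus one and to rule out a
smooth one.

\subsection{The topological genus}
\begin{prop}\label{prop:top}
For all $m,n\geq0$, the knot $\Kmn$ bounds a locally flat surface of genus one in
$B^4$.
\end{prop}

We will find a punctured torus in $F$ whose boundary has trivial Alexander
polynomial, and trade it for a disc. This method goes back to
Rudolph~\cite{Rud84}; it is the one used in \cite{FM16}, and it is developed
further in \cite{BL17,FL18}. To locate the torus we use the following result.

\begin{nikulin}[{\cite[Corollary~1.13.5]{Nik80}}]
Let $L$ be a nondegenerate, even, indefinite lattice whose discriminant group
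$L^*/L$ can be generated by $\operatorname{rank}(L)-3$ elements. Then $L$ has an
orthogonal summand with Gram matrix
$\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$.
\end{nikulin}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
It is enough to find one homology class, as follows.

\begin{claim}
There is $a\in\Z^4$ such that $a^TVa=0$ and the vectors $Va$ and $V^Ta$ are
linearly independent modulo every prime.
\end{claim}

Given such an $a$, the map $\Z^4\to\Z^2$, $b\mapsto(a^TVb,\,b^TVa)$, is onto
modulo every prime, and hence onto. Choose $b$ with image $(1,0)$. The Seifert
form on the pair $a,b$ is then
$\left[\begin{smallmatrix}0&1\\0&*\end{smallmatrix}\right]$. In particular $a$
and $b$ have intersection number $\pm1$, so they are represented by simple closed
curves on $F$ that cross once \cite[Theorem~6.4]{FaM12}. A regular neighbourhood
$T$ of these curves is a punctured torus with this $2\times2$ Seifert matrix, so
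$\partial T$ has Alexander polynomial~$1$. By Freedman's theorem
\cite[Theorem~11.7B]{FQ90}, every knot with Alexander polynomial $1$ bounds a
locally flat disc in $B^4$. Replacing $T\subset F$ by such a disc and pushing the
interior into $B^4$ gives the required surface.

\begin{proof}[Proof of Claim]
The discriminant group of $(\Z^4,S)$ is the first homology of a lens space, so it
is cyclic. By Nikulin's theorem, $\Z^4$ has a basis $e,f,u_1,u_2$ in which $S$ is
the block sum of $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and
a $2\times2$ matrix. Put
\[
a(x,y)=e+u-(u^TVu)f,\qquad\text{where } u=xu_1+yu_2.
\]
These vectors, the images of $e$ under Eichler transformations, satisfy
$2a^TVa=a^TSa=u^TSu-2u^TVu=0$. It remains to choose the integers $x$ and $y$.

For a field $k$, call $(x,y)\in k^2$ \emph{bad} if $Va$ and $V^Ta$ are linearly
dependent over $k$, where $a=a(x,y)$, and \emph{good} otherwise. We first show
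that
\begin{equation}\label{eq:count}
\text{$k^2$ contains at most $\min(4,|k|)$ bad points.}
\end{equation}
Since $\det(V-V^T)=1$ and $a\neq0$, we have $Va\neq V^Ta$. A linear dependence
can therefore be scaled to read
\[
\bigl((1-\lambda)V+\lambda V^T\bigr)a=0\qquad\text{with }\lambda\in k.
\]
The determinant of this matrix is a monic quartic in $\lambda$, so there are at
most $\min(4,|k|)$ possible values of $\lambda$. The matrix is tridiagonal, with
$1-\lambda$ all along the superdiagonal and $\lambda$ all along the subdiagonal.
One of these two numbers is nonzero, so the kernel is at most a line. A line
through the origin contains at most one vector $a(x,y)$, because the
$e$-coordinate of $a(x,y)$ is $1$. This proves \eqref{eq:count}.

By \eqref{eq:count}, there are good points over $\F_2$ and $\F_3$, and only
finitely many bad points over $\C$. So we can fix an integer $y_0$, in a suitable
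class modulo $6$, such that the line $y=y_0$ contains good points over $\F_2$ and
$\F_3$ and no bad point over $\C$. This line also contains a good point over
$\F_\ell$ for each prime $\ell\geq5$, since it has more than four points there.

Along the line, the $2\times2$ minors of the matrix $[\,Va\;\;V^Ta\,]$ are
polynomials in $\Z[x]$ with no common complex root. Hence some
$\Z[x]$-linear combination of them is a nonzero integer $N$, and the whole line
is good modulo every prime not dividing $N$. By the Chinese remainder theorem,
there is an integer $x_0$ such that $(x_0,y_0)$ is also good modulo each of the
finitely many primes dividing $N$. Take $a=a(x_0,y_0)$.
\end{proof}
With the claim established, the proposition follows.
\end{proof}

\begin{rem}
The same proof gives $\gtop(K)\leq g-1$ for every 2-bridge knot $K$ of genus
$g\geq2$ with $|\sigma(K)|<2g$. One takes $e,f,u_1,u_2$ to be part of a basis,
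replaces $4$ by $2g$ in \eqref{eq:count}, and treats all primes up to $2g$ like
$2$ and $3$. Closely related earlier results are in \cite{BL17,FL18}; they show
that the \emph{stable} topological slice genus of such a knot is less than $g$.
\end{rem}

\begin{rem}\label{rem:noformula}
For a given knot, small solutions may be easy to find: for $\mathcal K_{1,0}$ one
can take $a=(2,-1,2,5)$ and $b=(1,5,0,0)$. But no formula polynomial in $n$
serves all the $\mathcal K_{1,n}$. Indeed, for $m=1$ and $a=(x,y,z,w)$,
\[
a^TVa=(3x^2+z^2+zw-w^2)+y(x+z)+(n+3)y^2.
\]
The first summand has no nontrivial rational zero, by descent at the prime $3$.
So if $x,y,z,w\in\Q[n]$ are not all zero, the first summand has degree
$2\max(\deg x,\deg z,\deg w)$, the last has degree $2\deg y+1$, and the larger of
these exceeds the degree of the middle one. Thus $a^TVa\neq0$ in $\Q[n]$.
\end{rem}

\subsection{The smooth genus}
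We begin with the usual application of Donaldson's theorem to a filling of a lens
space; compare \cite{Lis07,FM16,AMP22,GK26}. The resulting lattice is the one
studied in \cite{FM16}. Keeping track of the supports of short vectors is also
standard in this subject. The point here is that the parities of their
intersections already give a contradiction.

\begin{prop}\label{prop:smooth}
For all $m,n\geq0$, the knot $\Kmn$ bounds no smooth surface of genus one in
$B^4$.
\end{prop}

\begin{proof}
The double cover of $B^4$ branched along a smooth connected oriented surface of
genus $h$ with boundary a knot $K$ has $b_2=2h$ and signature $\sigma(K)$
\cite{KT76}. So a genus one surface for $\Kmn$ would give a positive definite
$4$-manifold $W$ with $b_2(W)=2$. By \eqref{eq:even}, its boundary is
$p/q$-surgery on the unknot.

Let $X$ be the plumbing given by \eqref{eq:dual}. Its intersection form is
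positive definite, of rank $r=2m+2n+8$ and determinant $p$. Its boundary is
$p/(p-q)$-surgery on the unknot, which is $-\partial W$. Thus $W\cup X$ is a
closed, smooth, oriented, positive definite $4$-manifold with $b_2=r+2$. By
Donaldson's theorem~\cite{Don87}, the intersection form of such a manifold is the
standard lattice $\Z^{r+2}$. The spheres of $X$ therefore give vectors
$v_1,\dots,v_r\in\Z^{r+2}$ whose squares are the coefficients in
\eqref{eq:dual}.

Let $s_i\subset\{1,\dots,r+2\}$ be the support of $v_i$. Since
$v_i\cdot v_i\leq3$, all nonzero coordinates are $\pm1$. Hence
$|s_i|=v_i\cdot v_i$ and, for $i\neq j$,
\begin{equation}\label{eq:parity}
|s_i\cap s_j|\text{ is odd}\iff|i-j|=1.
\end{equation}

Regard the two-element sets $s_i$ as the edges of a graph on $\{1,\dots,r+2\}$.
As $p$ is odd, the $v_i$ are linearly independent modulo $2$, so no edge is
repeated. By \eqref{eq:parity}, two edges then meet exactly when their indices
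are consecutive. So the two strings of $2$s in \eqref{eq:dual} form disjoint
paths. Call their vertex sets $A$ and $B$, and let $C$ be the set of remaining
coordinates. Then
\[
|A|=2m+3,\qquad|B|=2n+4,\qquad|C|=3.
\]

The triple $s_r$ meets every edge evenly, so it contains all or none of each
path. As $|A|\geq3$ and $|B|\geq4$, it equals $A$ or $C$.

The triple $s_{r-1}$ meets every edge evenly except $s_{r-2}$, the last edge of
the second path. So $s_{r-1}\cap B$ is either the last vertex of that path or the
rest of $B$, and it has odd size. This leaves zero or two elements of $s_{r-1}$
outside $B$. Since $s_{r-1}$ contains all or none of $A$, these elements lie in
$C$. Therefore $s_{r-1}$ meets both $A$ and $C$ evenly. So $|s_{r-1}\cap s_r|$ is
even, contradicting \eqref{eq:parity}.
\end{proof}

Propositions~\ref{prop:top} and~\ref{prop:smooth} together prove
Theorem~\ref{thm:main}.

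\end{document}
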